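\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\heading}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip}

\begin{document}

\title[Threshold families and zero-sum triples]
{Threshold families, degree sequences, and zero-sum triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klivans and Reiner arranged ten properties of $k$-uniform hypergraphs in a hierarchy, which includes
$$
\text{threshold}\Rightarrow\text{uniquely realizable}\Rightarrow
\text{degree-maximal}\Rightarrow\text{shifted}
$$
up to relabelling. It collapses for $k=2$ and is strict for $k\ge3$. We give a short, self-contained proof of their theorem. Its two least accessible assertions, that the first two arrows above cannot be reversed, come from a single construction: partition a small set of integers into triples with sum zero. No degree sequence has to be computed.
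\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Threshold graphs can be described in many equivalent ways, and for uniform hypergraphs these descriptions come apart. The main theorem of Klivans and Reiner \cite[Theorem 3.1]{KR}, restated here as Theorem~\ref{main}, says how they do so. Our goal is to prove all of it from the definitions.

The difficulty lies mostly in showing that the four one-way implications are strict. For two of them, the proof in \cite{KR} refers to examples in \cite{RRST} and \cite{TZ}. For a third it states, without an argument, that no degree sequence of a $3$-family strictly majorizes $(23,19,18,17,15,12,11,7,4)$. The rest of that proof draws on the theory of zonotopes, the covering relations of the dominance order, and a case analysis for the transitivity of the vicinal relation.

We replace these ingredients as follows.
\begin{enumerate}
\item[$\bullet$] Deza, Levin, Meesum and Onn \cite{DLMO}, following Liu \cite{Liu}, encoded the $3$-partition problem in degree sequences. When the integers involved are distinct, the resulting families are always degree-maximal (Proposition~\ref{zero-sum}). A set of nine integers then separates degree-maximal from uniquely realizable, and a set of fifteen separates uniquely realizable from threshold.
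\item[$\bullet$] One counting identity (Proposition~\ref{swings}) gives the equivalence of the three forms of shiftedness. It also shows directly that a weakly decreasing degree sequence which is not maximal has two realizations.
\item[$\bullet$] An averaging argument and a nearest-point argument take the place of zonotope theory.
\end{enumerate}
Section~\ref{prelim} contains the definitions and three short propositions. The theorem is proved in Section~\ref{hierarchy}, where Remark~\ref{credits} lists the sources of the ideas that we borrow.

\section{Definitions and preliminaries}
\label{prelim}

\subsection{Families and their degrees}

Let $2\le k\le n$. A {\it $k$-family} on $[n]=\{1,\ldots,n\}$ is a set $K$ of $k$-subsets of $[n]$. Write $\chi_S\in\{0,1\}^n$ for the characteristic vector of $S$. The {\it degree sequence} of $K$ is $d(K)=\sum_{S\in K}\chi_S$, and $D_n(k)$ is the convex hull of the degree sequences of all $k$-families on $[n]$. Two families are {\it isomorphic} if they differ by a permutation of $[n]$.

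For $a,b\in\R^n$, write $a\unrhd b$ ({\it $a$ majorizes $b$}) if $a_1+\cdots+a_r\ge b_1+\cdots+b_r$ for all $r$, with equality for $r=n$. The sequences are not sorted first. Write $a\rhd b$ if moreover $a\ne b$.

\begin{definition}
A $k$-family $K$ on $[n]$ is
\begin{enumerate}
\item[$\bullet$] {\it positive threshold} if there are positive reals $c_1,\ldots,c_n,t$ such that a set $X\subseteq[n]$ contains a member of $K$ exactly when $\sum_{i\in X}c_i>t$;
\item[$\bullet$] {\it threshold} if there is a linear functional $w$ such that a $k$-set $S$ lies in $K$ exactly when $w(\chi_S)>0$;
\item[$\bullet$] {\it uniquely realizable} if no other $k$-family has degree sequence $d(K)$;
\item[$\bullet$] {\it degree-maximal} if no $k$-family $L$ has $d(L)\rhd d(K)$;
\item[$\bullet$] {\it shifted} if it is an order ideal for the componentwise order on $k$-sets, each written increasingly.
\end{enumerate}
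\end{definition}

\begin{remark}
The first condition is Golumbic's property $T_1$ \cite{Golumbic,RRST}, which is the property cited in \cite{KR}. The wording in \cite{KR} tests the inequality only on $k$-sets. Taken literally, that version is equivalent to being threshold: put $c_i=w_i+C$ and $t=kC$ for large $C$. So Golumbic's version is the one needed for the first implication of Theorem~\ref{main} to be strict. All other assertions of the theorem hold for both versions.
\end{remark}

\subsection{Trades}

\begin{definition}
A {\it trade} of length $t\ge1$ for $K$ consists of $k$-sets $A_1,\ldots,A_t\in K$ and $B_1,\ldots,B_t\notin K$, possibly with repetitions, such that $\sum_i\chi_{A_i}=\sum_i\chi_{B_i}$. The cancellation condition $CC_t$ says that $K$ has no trade of length $t$. The condition $DCC_t$ says that it has no such trade made of distinct sets.
\end{definition}

\subsection{Swings and the vicinal preorder}

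\begin{definition}
Let $N_K(i)$ consist of the $(k-1)$-sets $A$ with $A\sqcup\{i\}\in K$. Enlarge it to $N_K[i]$ by adding every $(k-1)$-set that contains $i$ and lies in a member of $K$. The {\it vicinal} relation $i\prec_K j$ means $N_K[i]\supseteq N_K(j)$.

A {\it swing from $i$ to $j$} replaces a member $A\sqcup\{i\}$ of $K$ by a nonmember $A\sqcup\{j\}$, where $i,j\notin A$. We allow both $i<j$ and $i>j$. Let $m_{ij}=m_{ij}(K)$ be the number of such swings. The condition $RRST$ says that $m_{ij}$ and $m_{ji}$ are never both positive.
\end{definition}

\begin{proposition}
\label{swings}
Let $K$ be a $k$-family.
\begin{enumerate}
\item[(i)] $d_i(K)-d_j(K)=m_{ij}-m_{ji}$.
\item[(ii)] $i\prec_K j$ if and only if $m_{ji}=0$.
\item[(iii)] $K$ is shifted if and only if $m_{ji}=0$ for all $i<j$. In that case $d(K)$ is weakly decreasing.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Members containing both $i$ and $j$ cancel in the difference, as do pairs of members $A\sqcup\{i\}$, $A\sqcup\{j\}$. What remains is counted by the swings.

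(ii) A set $A\in N_K(j)$ fails to lie in $N_K[i]$ exactly when $i\notin A$ and $A\sqcup\{i\}\notin K$.

(iii) The componentwise order is generated by replacing an element with a smaller one not already present. The last statement follows from (i).
\end{proof}

\subsection{Zero-sum partitions}

Let $V=\{v_1>\cdots>v_n\}$ be a set of integers, and identify $v_i$ with the vertex $i$. Write $\sigma(S)$ for the sum of a triple $S\subseteq V$, and let $P$ be the family of triples with $\sigma(S)>0$. A {\it zero-sum partition} of $V$ is a partition into triples with sum zero.

\begin{proposition}
\label{zero-sum}
If $M$ is a zero-sum partition of $V$, then $K=P\cup M$ is degree-maximal. It is uniquely realizable if and only if $V$ has no other zero-sum partition.
\end{proposition}

\begin{proof}
Suppose $d(L)\unrhd d(K)$. The partial sums $s_r$ of $x=d(L)-d(K)$ are nonnegative, and $s_n=0$. Summation by parts gives
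$$
0\le\sum_{r=1}^{n-1}(v_r-v_{r+1})s_r=\sum_{i=1}^n v_ix_i
=\sum_{S\in L}\sigma(S)-\sum_{S\in P}\sigma(S)\le0 .
$$
Equality on the left means $x=0$, so $K$ is degree-maximal. Equality on the right means $L=P\cup M'$ for a family $M'$ of zero-sum triples. Such a union has degree sequence $d(K)$ exactly when $d(M')=(1,\ldots,1)$, that is, when $M'$ is a partition.
\end{proof}

\subsection{Cones}

The {\it cone} over a $k$-family $K$ is the $(k+1)$-family $K^*=\{S\cup\{p\}:S\in K\}$, where $p$ is a new vertex placed before all the others.

\begin{proposition}
\label{cone}
Each of the following holds for $K^*$ if and only if it holds for $K$: being shifted, being degree-maximal, being uniquely realizable, having no trade.
\end{proposition}

\begin{proof}
A set componentwise below a member of $K^*$ contains $p$. If $d(L)\unrhd d(K^*)$, then $d_p(L)\ge|K|=|L|$, so every member of $L$ contains $p$. In a trade for $K^*$, all the $A_i$ contain $p$, and hence so do all the $B_i$. Thus each of the four conditions on $K^*$ involves only sets containing $p$, and deleting $p$ turns it into the same condition on $K$.
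\end{proof}

\section{The hierarchy}
\label{hierarchy}

\begin{theorem}[Klivans--Reiner]
\label{main}
Every $k$-family $K$ on $[n]$ obeys the following chain:
\begin{eqnarray}
\label{pos} & & K\text{ is positive threshold}\\
\label{thr} &\Rightarrow& K\text{ is threshold}\\
\label{ver} &\Leftrightarrow& d(K)\text{ is a vertex of }D_n(k)\\
\label{cc} &\Leftrightarrow& CC_t\text{ holds for every }t\\
\label{uni} &\Rightarrow& K\text{ is uniquely realizable}\\
\label{dcc} &\Leftrightarrow& DCC_t\text{ holds for every }t\\
\label{max} &\Rightarrow& K\text{ is isomorphic to a degree-maximal family}\\
\label{vic} &\Rightarrow& {\prec_K}\text{ is a total preorder}\\
\label{rrst} &\Leftrightarrow& RRST\text{ holds}\\
\label{shi} &\Leftrightarrow& K\text{ is isomorphic to a shifted family.}
\end{eqnarray}
If $k=2$, all ten conditions are equivalent. For each $k\ge3$, none of the four one-way implications can be reversed.
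\end{theorem}

\begin{remark}
\label{credits}
The implication \eqref{uni}$\Rightarrow$\eqref{max} is due to Klivans and Reiner. They trace the other implications to \cite{BS,CH,DR,Golumbic,Klivans,RRST,TZ}. The proof below owes the following to earlier work.
\begin{enumerate}
\item[$\bullet$] The immediate steps \eqref{pos}$\Rightarrow$\eqref{thr}, \eqref{cc}$\Rightarrow$\eqref{dcc}$\Leftrightarrow$\eqref{uni} and \eqref{max}$\Rightarrow$\eqref{shi} are as in \cite{KR}. So is the family separating \eqref{shi} from \eqref{max}, which we verify by a three-set exchange.
\item[$\bullet$] The step \eqref{cc}$\Rightarrow$\eqref{thr} is the usual proof of Gordan's alternative. The step \eqref{uni}$\Rightarrow$\eqref{max} uses Muirhead's transfers, realized by swings as in \cite{DR}. The induction for $k=2$ is that of Chv\'atal and Hammer \cite{CH}.
\item[$\bullet$] In Proposition~\ref{zero-sum}, the construction and the correspondence between realizations and partitions are from \cite[\S2]{DLMO}. A related link between weights and majorization, for integer matrices, appears in \cite{OV}. Cones are used to raise $k$ in \cite{DLMO,Liu}.
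\item[$\bullet$] Trading the rows of a magic square for its columns is an idea of Taylor and Zwicker \cite{TZmagic}. For $k=3$, the family separating \eqref{thr} from \eqref{pos} appears, with the same obstruction, in \cite[\S2]{BGM}.
\end{enumerate}
We have not seen the fifteen-vertex example elsewhere. The analogous phenomenon in discrete tomography, a set of uniqueness that is not additive, is known; see \cite{FLRS,Kemperman}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
\leavevmode

\heading{Equivalences.}

\eqref{thr}$\Rightarrow$\eqref{ver}. Lower all coefficients of $w$ slightly, so that $w(\chi_S)$ is positive on $K$ and strictly negative off $K$. Then $L=K$ is the only family maximizing $w(d(L))$.

\eqref{ver}$\Rightarrow$\eqref{cc}. A trade would express $d(K)$ as the average of the $t$ degree sequences $d(K)-\chi_{A_i}+\chi_{B_i}$, none of which equals $d(K)$.

\eqref{cc}$\Rightarrow$\eqref{thr}. Let $Q$ be the convex hull of the vectors $\chi_S$ for $S\in K$ and $-\chi_S$ for $k$-sets $S\notin K$. These are integer vectors, so if $0\in Q$ then some rational convex combination of them vanishes. Clearing denominators gives a trade, whose two sides have equal length because every $\chi_S$ has coordinate sum $k$. Hence $0\notin Q$. The point of $Q$ nearest to $0$ has positive inner product with all of $Q$, and serves as $w$.

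\eqref{uni}$\Leftrightarrow$\eqref{dcc}. A family $L\ne K$ has $d(L)=d(K)$ exactly when $K\setminus L$ and $L\setminus K$ form a trade. Every trade made of distinct sets arises in this way.

\eqref{vic}$\Leftrightarrow$\eqref{rrst}$\Leftrightarrow$\eqref{shi}. By Proposition~\ref{swings}(ii) and (iii), each of \eqref{vic} and \eqref{shi} implies \eqref{rrst}. Conversely, under \eqref{rrst}, Proposition~\ref{swings}(i) shows that $m_{ji}=0$ exactly when $d_i(K)\ge d_j(K)$. So $\prec_K$ is the total preorder by degree, and labelling the vertices by decreasing degree makes $K$ shifted.

\heading{One-way implications.}

For \eqref{pos}$\Rightarrow$\eqref{thr}, take $w_i=c_i-t/k$. The implication \eqref{cc}$\Rightarrow$\eqref{dcc} is trivial. For \eqref{max}$\Rightarrow$\eqref{shi}, a swing from $j$ to a smaller $i$ strictly raises the degree sequence in majorization order, so a degree-maximal family is shifted.

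\eqref{uni}$\Rightarrow$\eqref{max}. Relabel so that $d=d(K)$ is weakly decreasing, and suppose that $K$ is not degree-maximal. Among the degree sequences $a=d(L)$ with $a\rhd d$, choose a minimal one. Let $i$ be the first index with $a_i>d_i$, and $j$ the first with $a_j<d_j$. Then $i<j$, and
$$
a_i>d_i\ge d_j>a_j .
$$
By Proposition~\ref{swings}(i), $L$ admits at least two swings from $i$ to $j$. They produce two different families with the same degree sequence $a'$. Passing from $a$ to $a'$ subtracts $1$ from the partial sums in positions $i,\ldots,j-1$, where those of $a$ strictly exceed those of $d$, and leaves the others unchanged. Thus $a\rhd a'\unrhd d$. Minimality gives $a'=d$, so $d$ has two realizations.

\heading{The collapse for $k=2$.}

We prove \eqref{shi}$\Rightarrow$\eqref{pos}, with integers $c_i$ and $t$, by induction on the number of vertices. Start with $t=1$ for the graph with no vertices. In a shifted graph on $[n]$, vertex $1$ is adjacent to all others if $\{1,n\}$ is an edge, and otherwise vertex $n$ is isolated. Delete that vertex, and take weights and a threshold $t$ for the remaining shifted graph. In the first case, restore the vertex with weight $t$. In the second, double the old weights, restore the vertex with weight $1$, and use the threshold $2t+1$.

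\heading{Strictness for $k\ge3$.}

\eqref{thr}$\nRightarrow$\eqref{pos}. The $k$-subsets of $[2k]$ that meet $\{1,2\}$ form a threshold family, with $w(x)=x_1+x_2$. Suppose it were positive threshold. Since $[2k]$ is a disjoint union of two members, $\sum_i c_i>2t$. Since neither $\{1,2\}$ nor its complement contains a member, $\sum_i c_i\le2t$, a contradiction.

\smallskip
The other three examples have $k=3$. Repeated coning extends them to all $k\ge3$, by Proposition~\ref{cone}.

\smallskip
\eqref{shi}$\nRightarrow$\eqref{max}. Isomorphic shifted families have the same degree sequence, by Proposition~\ref{swings}(iii), and degree-maximal families are shifted. So, for any $k$, it is enough to find a shifted family that is not itself degree-maximal. Take the triples in $[9]$ that are componentwise at most one of $178$, $239$, $456$. The triples $149$, $247$, $257$ are not among them. Exchanging the first three triples for the last three adds
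$$
(0,1,-1,1,0,-1,1,-1,0)
$$
to the degree sequence, and the partial sums of this vector are nonnegative.

\smallskip
\eqref{max}$\nRightarrow$\eqref{uni}. Write $Z_x=\{0,x,-x\}$, and write $\pm S$ for the two triples $S$ and $-S$. The set $V=\{-4,\ldots,4\}$ has the two zero-sum partitions
$$
Z_2,\ \pm\{1,3,-4\}\qquad\text{and}\qquad Z_4,\ \pm\{1,2,-3\},
$$
which are the rows and the columns of a magic square. Apply Proposition~\ref{zero-sum}.

\smallskip
\eqref{uni}$\nRightarrow$\eqref{cc}. Let $K=P\cup M$, where
$$
\begin{aligned}
V&=\{0,\pm5,\pm6,\pm7,\pm8,\pm11,\pm13,\pm15\},\\
M&=\bigl\{Z_{13},\ \pm\{5,6,-11\},\ \pm\{7,8,-15\}\bigr\}.
\end{aligned}
$$
Two distinct positive elements with sum in $V$ must both lie in $\{5,6,7,8\}$, because $5+11>15$. So the zero-sum triples are the $Z_x$ together with
$$
\pm\{5,6,-11\},\qquad \pm\{7,8,-15\},\qquad \pm\{5,8,-13\},\qquad \pm\{6,7,-13\}.
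$$
Consider any zero-sum partition of $V$. If $Z_{13}$ is not a block, then the block containing $-13$ meets both $\{5,6\}$ and $\{7,8\}$. This forces both $Z_{11}$ and $Z_{15}$ to be blocks, although they share $0$. So $Z_{13}$ is a block. That leaves only one possible block for each of $\pm11,\pm15$, and the partition is $M$. By Proposition~\ref{zero-sum}, $K$ is uniquely realizable.

On the other hand, $K$ has a trade of length six:
$$
\begin{array}{rllll}
\text{in }K: & \pm\{5,6,-11\}, & \pm\{7,8,-15\}, & Z_{13}, & Z_{13};\\[2pt]
\text{not in }K: & \pm\{5,8,-13\}, & \pm\{6,7,-13\}, & Z_{11}, & Z_{15}.
\end{array}
$$
Indeed, each row covers $0$, $13$ and $-13$ twice, and every other element of $V$ once.
\end{proof}

\begin{remark}
D.~Deza and Onn \cite[Question 1.5]{DO} ask, in different terminology, whether every non-threshold $k$-family has a trade made of distinct sets, and they single out the case $k=3$. This is the implication \eqref{dcc}$\Rightarrow$\eqref{thr}. The last example and its cones are explicit counterexamples on $k+12$ vertices, for every $k\ge3$.
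\end{remark}

\end{document}
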